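\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorem*}{Theorem}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\langle\alpha\rangle}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1)} #2\smallskip}

\begin{document}

\title[Chains of $p$-subgroups and coprime automorphisms]
{Chains of $p$-subgroups and the fixed points of a coprime automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite group $G$ has a coprime automorphism $\alpha$ of prime
order, that $p$ does not divide $|C_G(\alpha)|$, and that $P$ is an
$\alpha$-invariant Sylow $p$-subgroup. Using the classification of finite simple
groups, K{\i}zmaz proved that $G$ is $p$-nilpotent exactly when
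$C_{N_G(P)}(\alpha)$ centralizes $P$. We give a short proof which treats all
primes alike and uses neither the classification nor Thompson's theorems. It
compares Webb's alternating sum over chains of $p$-subgroups for $G$ with the same
sum for $G\A$. We also shorten the proof of K{\i}zmaz's criterion for $P$ to be
normal, where the classification is still used.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, groups are finite, and unexplained notation follows \cite{Isaacs}.
The model for results which recover the structure of a group from the fixed points
of an automorphism is the following theorem of Thompson.

\begin{theorem*}[\cite{Thompson}]
A group with a fixed-point-free automorphism of prime order is nilpotent.
\end{theorem*}

K{\i}zmaz \cite{Kizmaz} extended this theorem in two directions, assuming only
that the number of fixed points is prime to a given prime $p$. He obtained one
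criterion for the existence of a normal $p$-complement and another for the
existence of a normal Sylow $p$-subgroup. Our aim is to prove both more simply.

We first fix some conventions. A group is \textbf{$p$-nilpotent} if it has a
normal $p$-complement, \textbf{$p$-closed} if its Sylow $p$-subgroup is normal,
and \textbf{$X$-free} if none of its sections is isomorphic to $X$. By a
\textbf{coprime automorphism $\alpha$ of prime order $r$} we mean a generator of a
group of prime order $r\nmid |G|$ acting on $G$. The action is allowed to be
trivial, so that we may pass freely to invariant sections. When a solvable group
$X$ acts on a group $K$ of coprime order, the following facts will be used, mostly
without comment (see \cite[3.23, 3.25, 3.28, 3.29, 4.28, 4.34, 6.21]{Isaacs}).
\begin{itemize}
\item Every $X$-invariant $p$-subgroup of $K$ lies in an $X$-invariant Sylow
$p$-subgroup, and $C_K(X)$ permutes these Sylow subgroups transitively.
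\item If $N\unlhd K$ is $X$-invariant, then $C_{K/N}(X)=C_K(X)N/N$.
\item $K=[K,X]C_K(X)$, and the product is direct if $K$ is abelian.
\item If $X$ centralizes $K/\Phi(K)$, then it centralizes $K$.
\item If $X$ is abelian and noncyclic, then $K=\langle C_K(x): 1\ne x\in X\rangle$.
\end{itemize}

\begin{theorem}[{\cite[Theorem A]{Kizmaz}}]\label{A}
Suppose that $\alpha$ is a coprime automorphism of $G$ of prime order, that
$p\nmid|C_G(\alpha)|$, and that $P\in\operatorname{Syl}_p(G)$ is
$\alpha$-invariant. Then $G$ is $p$-nilpotent precisely when
$[P,C_{N_G(P)}(\alpha)]=1$.
\end{theorem}

The proof in \cite{Kizmaz} uses Thompson's theorem above, Thompson's normal
$p$-complement theorem and, for $p=2$, the classification of finite simple groups.
A related result for fusion systems is due to Gonz\'alez-S\'anchez, Ruiz and
Viruel \cite{GRV}. It rests on a theorem of $ZJ$ type and assumes that $p$ is odd
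or that the system is $S_4$-free. Our proof needs only coprime action, the
Schur--Zassenhaus theorem, and basic properties of $H^1$ and of order complexes.
In particular it reproves Thompson's theorem: if $C_G(\alpha)=1$, then
$|G|\equiv1\pmod{|\alpha|}$, and Theorem~\ref{A} shows that $G$ is $p$-nilpotent
for every $p$.

As in \cite{Kizmaz}, we reduce Theorem~\ref{A} to a statement of Frobenius type.

\begin{theorem}\label{B}
Suppose that $\alpha$ is a coprime automorphism of $G$ of prime order and that
$p\nmid|C_G(\alpha)|$. If every nontrivial $\alpha$-invariant $p$-subgroup has a
$p$-nilpotent normalizer, then $G$ is $p$-nilpotent.
\end{theorem}

This is the case of \cite[Theorem B]{Kizmaz} that Theorem~\ref{A} requires, and
it is here that the classification was used. We replace it by a count. A formula
of Webb \cite{Webb1} expresses $\dim\operatorname{Hom}(G,\F_p)$ as an alternating
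sum over the classes of chains of $p$-subgroups. When the formulas for $G$ and
$G\A$ are compared, the classes moved by $\alpha$ cancel, and the hypothesis
controls those that remain. This comparison is the new idea of the paper. The
lemmas that feed into it are known, but we include their short proofs.

\begin{theorem}[{\cite[Theorem C]{Kizmaz}}]\label{C}
Let $G$, $\alpha$, $p$ and $P$ be as in Theorem~\ref{A}, and put $r=|\alpha|$.
If $p\mid 2^r+1$, suppose that $G$ is $PSL(2,2^r)$-free, and if $p\mid 4^r+1$,
suppose that $G$ is $Sz(2^r)$-free. Then $P\unlhd G$ precisely when
$C_G(\alpha)\le N_G(P)$.
\end{theorem}

Theorem~\ref{C} was generalized by Ercan, G\"ulo\u{g}lu, K{\i}zmaz and Revin
\cite[Theorem E]{EGKR}. Both earlier proofs use the classification, and so does
ours. They also use the work of Burgoyne, Griess and Lyons \cite{BGL} on the
overgroups of $C_G(\alpha)$, and the lists of maximal subgroups of $PSL(2,q)$ and
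$Sz(q)$. We use the Borel--Tits theorem instead. The last result needs no
classification.

\begin{corollary}[{\cite[Corollary D]{Kizmaz}}]\label{D}
With $G$, $\alpha$, $p$ and $P$ as in Theorem~\ref{A}, the subgroup $P$ is a
direct factor of $G$ precisely when $[P,C_G(\alpha)]=1$.
\end{corollary}

\section{The proofs of Theorems \ref{A} and \ref{B}}

We begin with Theorem~\ref{B}. For a group $H$ put
$d(H)=\dim\operatorname{Hom}(H,\F_p)$. A \textbf{chain} of $G$ is a series of
$p$-subgroups
\[
\sigma:\quad 1=Q_0<Q_1<\dots<Q_n,\qquad n\ge0.
\]
Its length is $|\sigma|=n$, and its stabilizer under conjugation is
$G_\sigma=\bigcap_iN_G(Q_i)$. The chain of length $0$ has stabilizer $G$. Let
$\mathcal C/G$ denote the set of $G$-orbits of chains. In sums, an orbit is
represented by any one of its members.

The first lemma is a special case of \cite[Theorem A]{Webb1}, and its proof is in
essence that of \cite{Webb2}.

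\begin{lemma}[Webb]\label{webb}
If $p$ divides $|G|$, then
$\sum_{\sigma\in\mathcal C/G}(-1)^{|\sigma|}d(G_\sigma)=0$.
\end{lemma}

\begin{proof}
Let $B_n$ be the permutation $\F_pG$-module on the chains of length $n$. With
$\partial\sigma=\sum_{i=1}^n(-1)^{i-1}(\sigma\setminus\{Q_i\})$, these modules
form a complex $B$. For a $p$-subgroup $R\ne1$, the chains fixed by $R$ span a
subcomplex $B(R)$. Up to a shift in degree, it is the augmented chain complex of
the poset of nontrivial $p$-subgroups normalized by $R$. The inclusions
$Q\le QR\ge R$ contract this poset \cite[1.5]{Quillen}, so $B(R)$ is exact.

Fix $P\in\operatorname{Syl}_p(G)$, and let $B'$ be the $P$-subcomplex spanned by
the chains with $P_\sigma\ne1$. By induction on $n$ we define $P$-linear maps
$h\colon B'_n\to B'_{n+1}$ with $\partial h+h\partial=1$ and
$h\sigma\in B(P_\sigma)$. Take one $\sigma$ from each $P$-orbit. Each face $\tau$
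of $\sigma$ has $B(P_\tau)\subseteq B(P_\sigma)$, so by induction
$\sigma-h\partial\sigma$ is a cycle of $B(P_\sigma)$. Choose
$h\sigma\in B(P_\sigma)$ with this boundary. As $P_\sigma$ fixes $h\sigma$, the
definition extends equivariantly to the orbit.

Thus $B'$ is contractible over $\F_pP$, and the complex with terms $H^1(P,B'_n)$
is exact. Since $B_n$ is the direct sum of $B'_n$ and a free $\F_pP$-module, the
complex with terms $H^1(P,B_n)$ is exact too. The complex with terms $H^1(G,B_n)$
is a direct summand of it, because restriction followed by corestriction is
multiplication by $|G:P|$ \cite[III.9.5]{Brown}. Hence
$\sum_n(-1)^n\dim H^1(G,B_n)=0$. By Shapiro's lemma \cite[III.6.2]{Brown}, the
orbit of $\sigma$ contributes $d(G_\sigma)$ to $\dim H^1(G,B_{|\sigma|})$.
\end{proof}

The next lemma is a familiar cancellation of chains; compare \cite{KR} and
\cite{Bux}.

\begin{lemma}\label{pair}
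If $p$ divides $|G|$, there is an involution on $\mathcal C/G$ which commutes with
$\operatorname{Aut}(G)$, changes the length by one, and preserves the isomorphism
type of the Sylow $p$-subgroups of the stabilizer.
\end{lemma}

\begin{proof}
Given $\sigma$, choose $R\in\operatorname{Syl}_p(G_\sigma)$. Then $R\ne1$, since
either $G_\sigma=G$ or $Q_1\le G_\sigma$. Let $i$ be the largest index with
$R\not\le Q_i$. Then $Q_i<Q_iR$, and $Q_iR\le Q_{i+1}$ if $i<|\sigma|$. Form
$\sigma^*$ by deleting $Q_iR$ from $\sigma$ if it is a term, and by inserting it
otherwise.

An element normalizing $Q_i$ and $R$ normalizes $Q_iR$, so
$G_\sigma\cap N_G(R)=G_{\sigma^*}\cap N_G(R)$. Thus $R$ is a Sylow $p$-subgroup of
its normalizer in $G_{\sigma^*}$, and hence of $G_{\sigma^*}$. Applied to
$\sigma^*$ and $R$, the construction selects the same $Q_i$ and returns $\sigma$.
The possible choices of $R$ are conjugate in $G_\sigma$, so the orbit of
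$\sigma^*$ depends only on that of $\sigma$. For the same reason, the resulting
map on orbits commutes with automorphisms.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
We use induction on $|G|$, and may assume that $p$ divides $|G|$. Put $r=|\alpha|$
and $\Gamma=G\rtimes\A$. As $r\ne p$, the groups $G$ and $\Gamma$ have the same
chains. Let $\Omega\subseteq\mathcal C/G$ be the set of orbits that $\alpha$ maps
to themselves. There are two kinds of $\Gamma$-orbits.

A $\Gamma$-orbit of the first kind is a union of $r$ different $G$-orbits, and its
members satisfy $\Gamma_\sigma=G_\sigma$. Its contribution to Webb's sum for $G$
is therefore $r$ times its contribution to the sum for $\Gamma$.

A $\Gamma$-orbit of the second kind is a member of $\Omega$. Here
$|\Gamma_\sigma:G_\sigma|=r$, so $\Gamma_\sigma$ contains a conjugate of the Sylow
$r$-subgroup $\A$ of $\Gamma$. We may thus choose the representative $\sigma$ to
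be fixed by $\alpha$. Let $R_\sigma$ be an $\alpha$-invariant Sylow $p$-subgroup
of $G_\sigma$. Since $C_{R_\sigma}(\alpha)=1$, we have
$R_\sigma=[R_\sigma,\alpha]$. So the derived subgroup of $\Gamma_\sigma$ contains
a Sylow $p$-subgroup of $\Gamma_\sigma$, and $d(\Gamma_\sigma)=0$.

Now subtract $r$ times the identity of Lemma~\ref{webb} for $\Gamma$ from the
identity for $G$. What remains is
\begin{equation}\label{one}
\sum_{\sigma\in\Omega}(-1)^{|\sigma|}d(G_\sigma)=0.
\end{equation}
The involution of Lemma~\ref{pair} preserves $\Omega$, so also
\begin{equation}\label{two}
\sum_{\sigma\in\Omega}(-1)^{|\sigma|}d(R_\sigma)=0.
\end{equation}
If $\sigma$ is fixed by $\alpha$ and $|\sigma|>0$, then $G_\sigma\le N_G(Q_1)$ is
$p$-nilpotent by hypothesis, whence $d(G_\sigma)=d(R_\sigma)$. The terms of length
$0$ in \eqref{one} and \eqref{two} must then agree as well. That is,
$d(G)=d(P)>0$ for $P\in\operatorname{Syl}_p(G)$.

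Consequently $O^p(G)<G$. This subgroup is $\alpha$-invariant and inherits the
hypotheses, so it has a normal $p$-complement, which is also one for $G$.
\end{proof}

The remaining lemma is the classical fixed point argument for Frobenius groups;
see \cite{Wielandt}. A similar statement is used in \cite[Theorem 4.1]{EGKR}.

\begin{lemma}\label{frob}
Let $\alpha$, of prime order, act on a nilpotent group $F$ with $C_F(\alpha)=1$,
and let $F\rtimes\A$ act on a group $K$ of coprime order. If $F$ centralizes
$C_K(\alpha)$, then $F$ centralizes $K$.
\end{lemma}

\begin{proof}
Passing to invariant Sylow subgroups of $K$, and then to their Frattini quotients,
we may assume that $K$ is abelian. Write it additively and put $V=[K,F]$. Then
$C_V(F)=0$, and so $C_V(\alpha)=0$. For a subgroup $X$ of $F\A$, let $\widehat X$
be the sum of its elements in the integral group ring. Each element of $F\A$
outside $F$ lies in $\A^f$ for exactly one $f\in F$, so
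\[
|F|\cdot1=\widehat F+\sum_{f\in F}\widehat{\A^f}-\widehat{F\A}.
\]
Every term $\widehat X$ on the right maps $V$ into $C_V(X)=0$. Hence $|F|V=0$, and
$V=0$ by coprimeness.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
In a $p$-nilpotent group, a $p'$-subgroup which normalizes a $p$-subgroup
centralizes it, since their commutator lies in both the $p$-subgroup and the
normal $p$-complement. This gives one implication.

For the other, let $G$ be a counterexample of least order. The condition
$[P,C_{N_G(P)}(\alpha)]=1$ holds for every $\alpha$-invariant Sylow $p$-subgroup
in place of $P$, as these are conjugate under $C_G(\alpha)$.

\step{1}{$O_p(G)=1$.}

Suppose that $Q=O_p(G)\ne1$. Since $N_{G/Q}(P/Q)=N_G(P)/Q$ and fixed points lift,
$G/Q$ satisfies the hypotheses. So it has a normal $p$-complement $K/Q$. Put
$V=Q/\Phi(Q)$ and $L=C_K(V)\ge Q$. If $L=K$, then a complement to $Q$ in $K$
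centralizes $Q$ and is a normal $p$-complement of $G$. Hence $K/L$ is a nontrivial
$p'$-group acting faithfully on $V$.

The group $P\A$ acts coprimely on $K/L$. Let $U\neq1$ be the center of a
nontrivial $P\A$-invariant Sylow subgroup of $K/L$. Now $\alpha$ has no nontrivial
fixed point on $[U,\alpha]$ or on $V$. By Lemma~\ref{frob}, $[U,\alpha]$
centralizes $V$, so $[U,\alpha]=1$. Then $P=[P,\alpha]$ also centralizes $U$.

Let $u\in U$. Lift $u$ to a fixed point of $P\A$ in $K/Q$, and lift this to an
element $x\in C_K(\alpha)$. As $[P,x]\le Q\le P$, we have
$x\in C_{N_G(P)}(\alpha)$. So $x$ centralizes $P$, and in particular $x\in L$.
Thus $U=1$, a contradiction.

\step{2}{$N_G(Q)$ is $p$-nilpotent for each $\alpha$-invariant $p$-subgroup
$Q\ne1$.}

As in \cite{Kizmaz}, take an exception $Q$ of largest order. Let $R\ge Q$ be an
$\alpha$-invariant Sylow $p$-subgroup of $H=N_G(Q)$. If $R>Q$, then $N_G(R)$ is
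$p$-nilpotent. If $R=Q$, then $R\in\operatorname{Syl}_p(G)$. In either case
$C_{N_H(R)}(\alpha)$ centralizes $R$. Since $H<G$ by Step (1), the minimality of
$G$ makes $H$ $p$-nilpotent, contrary to the choice of $Q$.

\smallskip
By Step (2) and Theorem~\ref{B}, $G$ is $p$-nilpotent. This is the final
contradiction.
\end{proof}

\section{The proofs of Theorem \ref{C} and Corollary \ref{D}}

Only Theorem~\ref{C} depends on the following standard facts. In (S1)--(S3), $G$
is a nonabelian simple group on which a coprime automorphism $\alpha$ of prime
order $r$ acts nontrivially.
\begin{itemize}
\item[(S1)] By the classification, $G$ is a group of Lie type $\Sigma(q^r)$,
possibly twisted, where $q$ is a power of a prime $\ell$. Moreover, $C_G(\alpha)$
contains the adjoint group $\Sigma(q)$ \cite[2.5.12, 4.9.1]{GLS}.
\item[(S2)] (Borel--Tits) The normalizer in $G$ of a nontrivial $\ell$-subgroup
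has no nontrivial normal $\ell'$-subgroup \cite[3.1.4]{GLS}.
\item[(S3)] $\Sigma(q)$ has a noncyclic subgroup of order $\ell^2$ unless it is
$PSL(2,\ell)$, $PSU(3,2)$ or $Sz(2)$ \cite[Table 3.3.1]{GLS}.
\item[(S4)] For odd $t$, the group $PSL(2,t)$ contains $A_4$, and its Sylow
normalizers for odd primes dividing $t^2-1$ are dihedral. For even $t$, a Sylow
$2$-normalizer has index $t+1$ in $PSL(2,t)$, index $t^2+1$ in $Sz(t)$, and index
$t^3+1$ in $PSU(3,t)$. In the last group it has order $t^3(t^2-1)/e$, where
$e=(3,t+1)$, and that group has a cyclic subgroup of order $(t^2-t+1)/e$. Finally,
$PSU(3,2)\cong3^2{:}Q_8$. See \cite[Tables 8.1, 8.5, 8.16]{BHR} and
\cite[II.8, II.10]{Huppert}.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Put $C=C_G(\alpha)$. One implication is trivial. For the other, let $G$ be a
counterexample of least order, so that $C$ normalizes $P$ but $P$ is not normal.
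Then $P$ is the only $\alpha$-invariant Sylow $p$-subgroup, and it contains every
$\alpha$-invariant $p$-subgroup. So for each $\alpha$-invariant $H\le G$, the
group $P\cap H$ is a Sylow $p$-subgroup of $H$ normalized by $C_H(\alpha)$. By
minimality, all proper $\alpha$-invariant subgroups of $G$ are $p$-closed, and so
are all quotients by nontrivial $\alpha$-invariant normal subgroups. In particular
$O_p(G)=1$.

\step{1}{$G$ is a nonabelian simple group.}

Suppose that $1<N<G$ is normal and $\alpha$-invariant. As $N$ is $p$-closed and
$O_p(G)=1$, it is a $p'$-group. Hence $[C_N(\alpha),P]\le N\cap P=1$, and
Lemma~\ref{frob} gives $PN=P\times N$. But $PN\unlhd G$, so $P\unlhd G$, which is
false. Thus $G$ is a direct product of nonabelian simple groups permuted
transitively by $\A$. If there were $r$ factors, $C$ would be isomorphic to each
of them, and $p$ would divide $|C|$. So $G$ is simple.

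Since $C_P(\alpha)=1\ne P$, the action of $\alpha$ is nontrivial. We adopt the
notation of (S1). As $\ell$ divides $|C|$, we have $p\ne\ell$.

\step{2}{$p\nmid|N_G(X)|$ for each $\alpha$-invariant $\ell$-subgroup $X\ne1$.}

Indeed, $N_G(X)$ is proper and $\alpha$-invariant, hence $p$-closed, and (S2)
applies.

\step{3}{Final contradiction.}

By Step (2), $C_P(x)=1$ for every nontrivial $\ell$-element $x\in C$. As $C$
normalizes $P\ne1$, it has no noncyclic subgroup of order $\ell^2$. By (S3), $G$
is one of $PSL(2,\ell^r)$, $PSU(3,2^r)$ and $Sz(2^r)$.

If $G=PSL(2,\ell^r)$ with $\ell$ odd, then $C$ contains $A_4$. So $p$ is odd, and
the dihedral group $N_G(P)$ contains $A_4$, which is impossible. Hence $\ell=2$.
Put $t=2^r$. By Step (2), $p$ does not divide the order of a Sylow $2$-normalizer.

If $G=PSU(3,t)$, then $p>3$ because $C$ contains $3^2{:}Q_8$. So $p\nmid t^2-1$,
and $P$ is cyclic by (S4). Then $\operatorname{Aut}(P)$ is abelian, so the
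involution in the derived subgroup of $Q_8\le C$ centralizes $P$, a contradiction.

Thus either $G=PSL(2,2^r)$ and $p\mid2^r+1$, or $G=Sz(2^r)$ and $p\mid4^r+1$. The
hypothesis excludes both.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{D}}]
If $G=P\times K$, then the $p'$-group $C_G(\alpha)$ lies in $K$ and centralizes
$P$. Conversely, suppose that $C_G(\alpha)$ centralizes $P$. By Theorem~\ref{A},
$G$ has a normal $p$-complement $K$. Lemma~\ref{frob} with $F=P$ gives $[K,P]=1$,
so $G=P\times K$.
\end{proof}

\section{A question about invariant normalizers}

In \cite[Theorem B]{Kizmaz}, the conclusion of our Theorem~\ref{B} is obtained for
an arbitrary coprime group of automorphisms, with no condition on its fixed
points, and the author asks whether the classification can be avoided. We have
answered this only in the case needed for Theorem~\ref{A}. Our count uses the
condition $p\nmid|C_G(\alpha)|$ at a single point, to show that
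$d(\Gamma_\sigma)=0$ for the chains fixed by $\alpha$.

\begin{question}
Can a comparison of the chains of $G$ and $G\A$ prove Theorem~\ref{B} for $p=2$
when $C_G(\alpha)$ has even order?
\end{question}

\end{document}
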